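# The inviscid limit with critical Navier slip: a short proof by images and a power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trinh T. Nguyen proved boundary layer bounds for the vorticity, and the inviscid limit, for analytic Navier–Stokes flows in a half-space with slip length equal to the viscosity. We give a short, self-contained proof. The Stokes problem is solved by the method of images. The nonlinear problem is solved by a series, estimated in a single induction with norms that contain no derivatives. The proof is uniform in the slip length, so it also covers the no-slip condition.

## 1. Results

For $(x,z)\in\mathbb T\times\mathbb R_+$ and a slip length $\ell\in[0,\infty)$, consider

$$
\begin{gathered}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\\
u_2=0\quad\text{and}\quad u_1=\ell\,\partial_zu_1\quad\text{on }z=0 .
\end{gathered}\tag{1}
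$$

The critical case is $\ell=\nu$. The vorticity is $\omega=\partial_zu_1-\partial_xu_2$. We write $u[\omega]=(\partial_z\phi,-\partial_x\phi)$ for the decaying velocity with $\Delta\phi=\omega$ and $\phi|_{z=0}=0$.

Fix $\rho_0>0$, $0<\sigma_0<1$, $\beta>0$ and $P>1$. **The constants $c,C$ depend only on these four numbers.** For $0<r\le1$ put

$$
\psi(y)=\min(y,1),\qquad D_r=\{z\in\mathbb C:\ |\Im z|<r\sigma_0\,\psi(\Re z)\},
$$

$$
\Phi_\varepsilon(y)=\frac{\varepsilon^{-1}}{1+|y/\varepsilon|^P},\qquad
W_t(y)=e^{-\beta|y|}\bigl(1+\Phi_{\sqrt\nu}(y)+\Phi_{\sqrt{\nu t}}(y)\bigr).
$$

The last term is omitted when $t=0$. For $f=\sum_{\alpha\in\mathbb Z}f_\alpha(z)e^{i\alpha x}$, with each $f_\alpha$ holomorphic on $D_r$, let

$$
\|f\|_{r,t}=\sum_\alpha e^{r\rho_0|\alpha|}\sup_{z\in D_r}\frac{|f_\alpha(z)|}{W_{|t|}(\Re z)} .
$$

This is the norm of the space $\mathcal B^{r\rho_0,\,r\sigma_0,\,\delta(t)}$ of [N]. For fixed $\nu$, the norms for different $t$ are equivalent and define one Banach space $\mathcal B_r$.

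**Theorem 1.** *Let $0<\nu\le1$, $0\le\ell<\infty$ and $\frac12\le r<1$. Let $\omega^{\rm in}$ be real, with $\|\omega^{\rm in}\|_{1,0}\le M$, and put*

$$T=\min\{\tfrac12,\ c(1-r)^2/M\}.$$

*Then (1) has a solution $u\in C([0,T];L^2)$ with $u(0)=u[\omega^{\rm in}]$. It is classical for $t>0$ and unique in $L^\infty_tL^2\cap L^2_tH^1$. The map $\omega:(0,T]\to\mathcal B_r$ is real-analytic, and*

$$
\|\omega(t)\|_{r,t}+t\,\|\partial_t\omega(t)\|_{r,t}\le CM .\tag{2}
$$

*In particular, $|\omega(t,x,z)|\le CM\,W_t(z)$ on $[0,T]\times\mathbb T\times\mathbb R_+$.*

**Theorem 2.** *Let $u^\nu$ be such solutions, with $M$ and $r$ independent of $\nu$ and with any slip lengths $\ell(\nu)$. Suppose that $u^\nu(0)$ converges in distributions as $\nu\to0$. Then the Euler equations, with $u_2^E|_{z=0}=0$ and the limit as initial datum, have a unique solution $u^E\in C([0,T];L^2)\cap L^\infty_t(H^1\cap W^{1,\infty})$. For $0\le t\le T$,*

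$$
\|u^\nu(t)-u^E(t)\|_{L^2}\le e^{CMt}\|u^\nu(0)-u^E(0)\|_{L^2}+CM(\nu t)^{1/4}.\tag{3}
$$

*Moreover, $\sup_{t\le T}\|u^\nu(t)-u^E(t)\|_{L^p}\to0$ for $2\le p<\infty$.*

For $\ell=\nu$ these are the main results of [N], Theorems 4.1 and 4.2. Three points in the printed statements need comment.

* **Radii.** Any $\rho<\rho_0$ and $\sigma<\sigma_0$ are reached by taking $r$ close to $1$. As in [N, §7.1], the time depends on the radii retained. The restriction $\sigma_0<1$ is also used in [N, §6.4]. It excludes no data, since $\sigma_0$ may be decreased.
* **The endpoint $t=0$.** The regularity printed in [N] is $C^1([0,T])$, but the endpoint must be excluded. A bound on $\|\partial_t\omega\|_{r,t}$ would give $|\partial_t\omega|\le C_\nu t^{-1/2}e^{-\beta z}$, so the datum would satisfy the slip condition. The admissible datum $\omega^{\rm in}=e^{-\beta z}$ does not.
* **The initial error.** It is printed in [N] with coefficient $1$. The proof there ends with Gronwall's inequality and gives a constant factor, as in (3). The printed form follows from (3) when the initial error is $O(\nu^{1/4})$, for example for data independent of $\nu$.

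### Previous work

For $\ell=0$, Sammartino and Caflisch [SC] proved the inviscid limit for analytic data through the Prandtl expansion. Wang, Wang and Zhang [WWZ] gave a proof by energy estimates. Maekawa [M] used the vorticity formulation for vorticity initially supported away from the wall.

Nguyen and Nguyen [NN] dispensed with the expansion and worked in the spaces above. Kukavica, Vicol and Wang used the Green function bounds of [NN] to treat data analytic only near the wall [KVW1]. They later showed that an $L^1$-based analytic norm suffices there [KVW2].

For $\ell=\nu^\theta$ with $\theta<1$, an energy estimate gives the inviscid limit [P]. Tao, Wang and Zhang [TWZ] justified boundary layer expansions for $0<\theta\le\frac12$.

For $\ell=\nu$, the only proof I know is that of [N], which builds on [NN]. It computes the Stokes resolvent and inverts the Laplace transform on different contours in three regimes. It then proves kernel and convolution estimates with conormal derivatives. Finally it runs two Cauchy–Kovalevskaya iterations, in norms containing two derivatives.

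### What is new

1. **The Green function analysis is replaced by one formula.** A change of unknown turns the nonlocal boundary condition for $\omega$ into a Robin condition. The resulting formula (9) shows that the Stokes flow is dominated by the free heat flow of the datum plus a vortex sheet on the wall.
2. **Both iterations are replaced by one induction.** The term $u_2\partial_z\omega$ loses a derivative on each factor, which is why the norms of [N, NN] contain derivatives. We allow both losses and estimate a series in powers of $t/(1-r)^2$. No derivative estimates for the Stokes flow and no fixed point theorem are then needed. The radii decrease like $\sqrt t$ instead of $t$, which does not affect the theorems of [N].

Uniformity in $\ell$ and analyticity in time are by-products.

The tools are classical. The change of unknown is Ukai's [U]; see Saal [S] for the Stokes problem with Robin conditions. The Robin heat kernel is in [CJ]. The choice of intermediate radii is Ovsyannikov's [O]. Multilinear expansions for Navier–Stokes go back to Oseen; see [L]. Pairing $u_2/\psi$ with $\psi\partial_z\omega$, and using an auxiliary $L^1$ norm, follow [NN]. The final energy estimate is that of [P, N]. No result of these works is assumed below.

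## 2. Weights, velocity and the nonlinear term

Time will be allowed to be complex, only in order to obtain regularity in $t$ from Cauchy's formula. Fix $\eta>0$ with $2\arctan\sigma_0+\eta<\pi/2$, and set

$$
\kappa=\cos(2\arctan\sigma_0+\eta),\qquad \Sigma=\{t\in\mathbb C:\ 0<|t|<1,\ |\arg t|<\eta\}.
$$

For $t\in\Sigma$, the heat kernel $g_t(\xi)=(4\pi\nu t)^{-1/2}e^{-\xi^2/4\nu t}$ satisfies

$$
|g_t(\xi)|\le G_{|t|}(\Re\xi)\quad\text{if }|\Im\xi|\le\sigma_0|\Re\xi|,
\qquad G_\tau(y):=(\nu\tau)^{-1/2}e^{-\kappa y^2/4\nu\tau}.\tag{4}
$$

**Lemma 1.** *Let $0\le s<t\le1$ and $y>0$.*

*(a) $\int_y^\infty W_s\le Ce^{-\beta y}$ and $W_s(y)\le e^{-\beta y}(1+2/y)$. If $|y'-y|\le\psi(y)/2$, then $W_s(y')\le CW_s(y)$.*

*(b) $G_{t-s}\le C\sqrt{t/(t-s)}\;W_t$ and $G_{t-s}*W_s\le CW_t$.*

*Proof.* Part (a) follows from $\|\Phi_\varepsilon\|_{L^1}=C$, $\Phi_\varepsilon(y)\le1/y$ and $\Phi_\varepsilon(y/2)\le2^P\Phi_\varepsilon(y)$.

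For (b), Gaussian decay gives $G_\tau\le Ce^{-\beta|y|}\Phi_{\sqrt{\nu\tau}}$ when $\nu\tau\le1$. Also $\Phi_\varepsilon\le(\delta/\varepsilon)\Phi_\delta$ for $\varepsilon\le\delta$. This proves the first bound.

In a convolution evaluated at $y$, one of the two arguments has modulus at least $|y|/2$. So for $\varepsilon\le\delta$,

$$
\Phi_\varepsilon*\Phi_\delta(y)\le C\min\{\delta^{-1},\ \delta^{P-1}|y|^{-P}\}\le C\Phi_\delta(y).
$$

The second bound follows, because $e^{-\beta|y-y'|}e^{-\beta|y'|}\le e^{-\beta|y|}$, $\ t-s\le1$, and $t/2\le\max(s,t-s)\le t$. ∎

For a function $f$ on $D_r$, define

$$\langle f\rangle_r(y)=\sup\{|f(z)|:\ z\in D_r,\ \Re z=y\},$$

extended by zero to $y\le0$. Our auxiliary norm is

$$
[f]_r=\sum_\alpha e^{r\rho_0|\alpha|}\,\|\langle f_\alpha\rangle_r\|_{L^1}\ \le\ C\|f\|_{r,t}.
$$

**The velocity.** Write $a=|\alpha|$ and factor $\partial_z^2-a^2=(\partial_z-a)(\partial_z+a)$. The modes of $u=u[f]$ are then given by

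$$
\begin{gathered}
w_\alpha(z)=-\int_0^\infty e^{-a\lambda}f_\alpha(z+\lambda)\,d\lambda,\qquad
\phi_\alpha(z)=\int_0^ze^{-a(z-\zeta)}w_\alpha(\zeta)\,d\zeta,\\
u_\alpha=(w_\alpha-a\phi_\alpha,\ -i\alpha\phi_\alpha).
\end{gathered}\tag{5}
$$

Indeed $(\partial_z-a)w_\alpha=f_\alpha$, $(\partial_z+a)\phi_\alpha=w_\alpha$ and $\phi_\alpha(0)=0$. Note that $u_{1,\alpha}(0)=w_\alpha(0)$.

For $z\in D_r$, the paths $(0,z]$ and $z+\mathbb R_+$ lie in $D_r$, and $|d\zeta|\le\sqrt2\,d\Re\zeta$ on them. Hence $|w_\alpha|\le\|\langle f_\alpha\rangle_r\|_{L^1}$ and $|a\phi_\alpha(z)|\le\sqrt2\min(1,a\Re z)\sup|w_\alpha|$. Since $a$ is an integer,

$$
|u_{1,\alpha}(z)|\le3\|\langle f_\alpha\rangle_r\|_{L^1},\qquad
|u_{2,\alpha}(z)|\le2|\alpha|\,\psi(\Re z)\,\|\langle f_\alpha\rangle_r\|_{L^1}.\tag{6}
$$

Now let $\|f\|_{1/2,t}\le M$ and $z>0$, and put $\beta'=\min(\beta,\frac12)$. By (5) and Lemma 1(a), $|u_\alpha(z)|\le CMe^{-\rho_0|\alpha|/2-\beta'z}$. Since $\partial_zu_1=f+\partial_xu_2$ and $\partial_zu_2=-\partial_xu_1$, this gives

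$$
|u|\le CMe^{-\beta'z},\qquad|\nabla u|\le|f|+CMe^{-\beta'z}.\tag{7}
$$

The same bounds allow dominated convergence, applied in turn to $w$, $\phi$ and $u$. This gives the following fact.

**(★)** *Suppose $\|f^i\|_{1/2,t_i}\le M$, where $\nu$ may also depend on $i$. If $f^i_\alpha(z)\to f_\alpha(z)$ for all $\alpha$ and all $z>0$, then $u[f^i]\to u[f]$ in $L^2$.*

**Lemma 2.** *Let $B(f,h)=u[f]\cdot\nabla h$. For $r',r''\in(r,1]$,*

$$
[B(f,h)]_r\le\frac{C\,[f]_{r'}[h]_{r''}}{(r'-r)(r''-r)},\qquad
\|B(f,h)\|_{r,t}\le\frac{C\,[f]_{r'}\|h\|_{r'',t}}{(r'-r)(r''-r)} .
$$

*Proof.* By (6),

$$
\langle B(f,h)_\gamma\rangle_r\le3\sum_{\alpha+\alpha'=\gamma}\|\langle f_\alpha\rangle_r\|_{L^1}
\Bigl(|\alpha'|\,\langle h_{\alpha'}\rangle_r+|\alpha|\,\psi\,\langle\partial_zh_{\alpha'}\rangle_r\Bigr).
$$

Put $\varepsilon=(r''-r)\sigma_0/2\le\frac12$. Since $\psi$ is 1-Lipschitz, the closed disc of radius $\varepsilon\psi(\Re z)$ about any $z\in D_r$ lies in $D_{r''}$. Cauchy's formula gives

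$$
\psi(y)\langle\partial_zh_{\alpha'}\rangle_r(y)\le\frac1{2\pi\varepsilon}\int_0^{2\pi}\langle h_{\alpha'}\rangle_{r''}\bigl(y+\varepsilon\psi(y)\cos\theta\bigr)\,d\theta .
$$

The substitution $y\mapsto y+\varepsilon\psi(y)\cos\theta$ has derivative at least $\frac12$, so it at most doubles $L^1$ norms. By Lemma 1(a), it is also bounded in the supremum norm with weight $1/W_{|t|}$.

Take either norm, multiply by $e^{r\rho_0|\gamma|}\le e^{r\rho_0|\alpha|}e^{r\rho_0|\alpha'|}$, and sum. Finally use $|\alpha|e^{r\rho_0|\alpha|}\le Ce^{r'\rho_0|\alpha|}/(r'-r)$, and the same inequality for $\alpha'$ and $r''$. ∎

## 3. The Stokes flow by images

On the wall $\omega=\partial_zu_1$. By (5), the slip condition for a vorticity mode $F$ is therefore

$$
\ell F(0)=-\int_0^\infty e^{-ay}F(y)\,dy .\tag{8}
$$

If $F=(\partial_z-a)V$ and $V$ vanishes at infinity, the right side equals $V(0)$. So (8) is the Robin condition

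$$
V(0)=b\,\partial_zV(0),\qquad b=\frac{\ell}{1+a\ell}\ge0 .
$$

Let $f$ be holomorphic and $O(e^{-\beta\Re z})$ on $D_r$, and let $w(z)=-\int_0^\infty e^{-a\lambda}f(z+\lambda)\,d\lambda$. Define

$$
q_t(\xi)=\int_0^\infty e^{-\lambda}g_t(\xi+b\lambda)\,d\lambda,\qquad m_t=g_t-2q_t,
$$

$$
V(t,z)=e^{-\nu a^2t}\int_0^\infty\bigl(g_t(z-y)+m_t(z+y)\bigr)w(y)\,dy,\qquad S_a(t)f=(\partial_z-a)V(t).
$$

Both $V$ and $S_a(t)f$ are holomorphic in $(t,z)\in\Sigma\times\mathbb C$.

**Lemma 3.** *The function $F=S_a(t)f$ solves $\partial_tF=\nu(\partial_z^2-a^2)F$ and satisfies (8). As $t\downarrow0$, it tends to $f$ pointwise and locally boundedly on $z>0$. For $t\in\Sigma$,*

$$
\langle S_a(t)f\rangle_r\le C\,G_{|t|}*\langle f\rangle_r+C\,\|f\|_{L^1(\mathbb R_+)}\,G_{|t|}.
$$

*Proof.* The equation holds because $g_t$ and $m_t$ solve the heat equation. Integration by parts in $\lambda$ gives $q_t-bq_t'=g_t$. Since $g_t$ is even,

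$$
(1-b\partial_z)\bigl(g_t(z-y)+g_t(z+y)-2q_t(z+y)\bigr)\big|_{z=0}=2g_t(y)-2g_t(y)=0 .
$$

Thus $V$ satisfies the Robin condition. It also vanishes at infinity, so $F$ satisfies (8).

Integrating by parts in $y$ and using $w'=f+aw$, we obtain

$$
e^{\nu a^2t}F(t,z)=\int_0^\infty g_t(z-y)f(y)\,dy-\int_0^\infty m_t(z+y)(f+2aw)(y)\,dy+2q_t(z)w(0).\tag{9}
$$

Let $z\in D_r$. By (4), $|g_t(z+y)|\le G_{|t|}(\Re z)$ for all $y\ge0$, and so the same bound holds for $q_t$. The definition of $w$ shows that $|w(0)|$ and $\|aw\|_{L^1(\mathbb R_+)}$ are at most $\|f\|_{L^1(\mathbb R_+)}$. Hence the last two terms of (9) are together at most $11\|f\|_{L^1(\mathbb R_+)}G_{|t|}(\Re z)$.

In the first term, use Cauchy's theorem to move the path of integration to $[0,z]\cup(z+\mathbb R_+)$. For $\zeta$ on this path, $z-\zeta$ lies in the cone in (4). So this term is at most $\sqrt2\,(G_{|t|}*\langle f\rangle_r)(\Re z)$. Since $|e^{-\nu a^2t}|\le1$, the estimate follows.

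Finally, let $z>0$ and $t\downarrow0$. The first term of (9) tends boundedly to $f(z)$, and $G_t(z)\to0$ locally uniformly. ∎

Let $S(t)$ act as $S_{|\alpha|}(t)$ on the mode $\alpha$. For $t\in\Sigma$ and $s$ on the segment $[0,t)$, Lemmas 3 and 1(b) give

$$
[S(t-s)f]_r\le C[f]_r,\qquad
\|S(t-s)f\|_{r,t}\le C\|f\|_{r,s}+C\sqrt{\frac{|t|}{|t-s|}}\;[f]_r .\tag{10}
$$

## 4. The series

Integrating along the segment $[0,t]$, define $\omega^{(1)}(t)=S(t)\omega^{\rm in}$ and, for $n\ge2$,

$$
N^{(n)}=\sum_{\substack{j+k=n\\ j,k\ge1}}B(\omega^{(j)},\omega^{(k)}),\qquad
\omega^{(n)}(t)=-\int_0^tS(t-s)N^{(n)}(s)\,ds .
$$

**Proposition 4.** *There is a constant $C_1=C_1(\rho_0,\sigma_0,\beta,P)$ with the following property. Let $A_1=C_1M$ and $A_n=C_1\sum_{j+k=n}A_jA_k$. Then for all $n\ge1$, $0<r<1$ and $t\in\Sigma$,*

$$
n\,[\omega^{(n)}(t)]_r+\|\omega^{(n)}(t)\|_{r,t}\le A_n\Bigl(\frac{|t|}{(1-r)^2}\Bigr)^{n-1}.\tag{11}
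$$

*Each mode of $\omega^{(n)}$ is holomorphic on $\Sigma\times D_1$.*

*Proof.* For $n=1$, use (10) with $s=0$. Let $n\ge2$, assume the result for smaller indices, and put

$$d=1-r,\qquad r_j=r+\frac d{2j}.$$

Then $1-r_j=d(1-\frac1{2j})$, and $(1-\frac1{2j})^{j-1}\ge\frac12$ by Bernoulli's inequality. So for $j<n$, the induction hypothesis at radius $r_j$ gives

$$
j\,[\omega^{(j)}(s)]_{r_j}+\|\omega^{(j)}(s)\|_{r_j,s}\le4A_j\,(|s|/d^2)^{j-1}.
$$

Apply Lemma 2 to $B(\omega^{(j)},\omega^{(k)})$ with $r'=r_j$ and $r''=r_k$. The loss is $4jk/d^2$. In the norm $[\,\cdot\,]_r$, both factors $j$ and $k$ are absorbed by the last display. In the weighted norm, only $k\le n$ remains. Therefore

$$
[N^{(n)}(s)]_r+\frac1n\|N^{(n)}(s)\|_{r,s}\le CQ\,\frac{|s|^{n-2}}{d^{2(n-1)}},\qquad Q=\sum_{j+k=n}A_jA_k .
$$

Put $\tau=|t|$. By (10), the left side of (11) is at most

$$
\frac{CQ}{d^{2(n-1)}}\int_0^\tau\Bigl(n+\sqrt{\frac\tau{\tau-s}}\Bigr)s^{n-2}\,ds
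\le CQ\Bigl(\frac n{n-1}+2\Bigr)\Bigl(\frac\tau{d^2}\Bigr)^{n-1}.
$$

Here $C$ is independent of $n$, $r$ and $C_1$. So (11) holds if $C_1\ge4C$.

After the substitution $s=\lambda t$, the same bounds dominate all sums and integrals locally uniformly in $(t,z)$. This gives holomorphy. ∎

## 5. Proof of Theorem 1

**The estimate.** The recursion for $A_n$ is the Catalan recursion, so

$$A_n=\frac1n\binom{2n-2}{n-1}C_1^{n-1}A_1^n\le C_1M\,(4C_1^2M)^{n-1}.$$

Take $c=1/(16C_1^2)$. Then $\|\omega^{(n)}(t)\|_{r,t}\le C_1M\,(|t|/4T)^{n-1}$. Hence $\omega=\sum_n\omega^{(n)}$ converges for $t\in\Sigma$ with $|t|<2T$. Its modes are holomorphic, and $\|\omega(t)\|_{r,t}\le2C_1M$. It is real for real arguments, because $S$ and $B$ preserve real functions.

From now on $t\in(0,T]$. The disc about $t$ of radius $c_0t$, with $c_0=\frac12\sin\eta$, lies in the region of convergence. For $t'$ in this disc, $W_{|t'|}$ is comparable to $W_t$. Cauchy's formula, applied to each mode, gives

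$$\|\partial_t^j\omega(t)\|_{r,t}\le CM\,j!\,(c_0t)^{-j}\qquad(j\ge0).$$

This proves (2) and analyticity in time.

**The vorticity equation.** Let $u=u[\omega]$ and $N=B(\omega,\omega)$. By Lemma 2, $N=\sum_nN^{(n)}$ and $\|N(s)\|_{1/4,s}\le CM^2$. Summing the definitions gives

$$
\omega(t)=S(t)\omega^{\rm in}-\int_0^tS(t-s)N(s)\,ds .
$$

By (10), the integrand is bounded by $CM^2\sqrt{t/(t-s)}\,W_t(z)$, which is integrable in $s$ and $z$. Lemma 3 and Duhamel's principle give $\partial_t\omega-\nu\Delta\omega=-N$ in distributions on $z>0$. The equation holds classically, since $\omega$ is smooth there.

By dominated convergence and Fubini's theorem, each mode of $\omega(t)$ is continuous up to $z=0$ and satisfies (8). So $u$ satisfies the boundary conditions in (1).

As $t\downarrow0$, we have $\omega^{(1)}_\alpha(t,z)\to\omega^{\rm in}_\alpha(z)$ for each $z>0$, while the other terms sum to $O(t)$. By (★), $u(t)\to u[\omega^{\rm in}]$ in $L^2$.

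**The pressure.** Fix $\nu$ and let $t$ stay away from $0$. The vorticity equation and (2) give $\partial_z^2\omega=O(e^{-\beta z})$. Interpolating with the bound on $\omega$ gives $\Delta u=(\partial_z\omega,-\partial_x\omega)=O(e^{-\beta z})$. By (7), applied to $\omega$ and to $\partial_t\omega$, the field

$$R=\partial_tu+u\cdot\nabla u-\nu\Delta u$$

is $O(e^{-\beta'z})$. It is curl-free, so $\int_{\mathbb T}R_1\,dx$ is independent of $z$ and therefore zero. Thus $R=-\nabla p$ with $p$ periodic and bounded, and $u$ solves (1).

**Uniqueness.** By (2) and (7),

$$\|\nabla u\|_{L^\infty}\le CM(\nu t)^{-1/2},\qquad \|\nabla u\|_{L^2}^2\le CM^2(\nu t)^{-1/2}.$$

Both are integrable in time. Let $v$ be the difference between $u$ and another solution in $L^\infty_tL^2\cap L^2_tH^1$ with the same datum. As usual in two dimensions, $v$ is an admissible test function. The viscous and wall terms are dissipative, so

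$$\tfrac{d}{dt}\|v\|_{L^2}^2\le2\|\nabla u\|_{L^\infty}\|v\|_{L^2}^2 .$$

Hence $v=0$. ∎

*Remark.* For $\nu>1$, Lemma 1(b) holds with $e^{K\nu t}W_t$ in place of $W_t$, where $K=2\beta^2/\kappa$. The same proof gives the same $T$, with an extra factor $e^{2K\nu t}$ in (2).

## 6. Proof of Theorem 2

**The Euler solution.** Since $P>1$, we have $W_0(y)\to e^{-\beta y}$ locally uniformly on $y>0$ as $\nu\to0$. By Montel's theorem, every sequence $\nu\to0$ has a subsequence along which each mode $\omega^\nu_\alpha(0)$ converges on $D_1$ to a holomorphic function $f_\alpha$. By Fatou's lemma,

$$
\sum_\alpha e^{\rho_0|\alpha|}\sup_{z\in D_1}e^{\beta\Re z}|f_\alpha(z)|\le M .
$$

By (★), $u^\nu(0)\to u[f]$ in $L^2$ along the subsequence. So the limit datum is $u[f]$, and the whole family converges to it in $L^2$.

Now use Sections 4 and 5 with $\nu=0$, datum $f$, $S(t)=\mathrm{Id}$ and $W_t=e^{-\beta|y|}$, omitting the slip condition. Lemma 2 is unchanged and (10) is trivial, so we may use the same $C_1$. This gives an Euler solution on $[0,T]$, and (7) gives

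$$|u^E|+|\nabla u^E|\le CMe^{-\beta'z}.$$

It is unique by the same energy argument.

**The error.** Write $u=u^\nu$ and $v=u-u^E$. For $t>0$, subtract the equations, multiply by $v$ and integrate:

$$
\frac12\frac d{dt}\|v\|_{L^2}^2=-\int(v\cdot\nabla u^E)\cdot v-\nu\int\nabla u:\nabla v-\nu\int_{z=0}\omega\,(u_1-u_1^E)\,dx .
$$

We have $-\nabla u:\nabla v\le\frac14|\nabla u^E|^2$. On the wall, $\omega u_1=\ell\omega^2\ge0$, and $|\omega|\le CM(\nu t)^{-1/2}$ by Theorem 1. Since $\nu\le\sqrt{\nu/t}$, it follows that

$$
\frac d{dt}\|v\|_{L^2}^2\le CM\|v\|_{L^2}^2+CM^2\sqrt{\nu/t}.
$$

Gronwall's inequality and $MT\le c$ give (3). Finally, $\|v\|_{L^\infty}\le CM$ by (7), so interpolation gives convergence in $L^p$ for $2\le p<\infty$. ∎
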